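\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Cobordism maps on periodic Floer homology\\ from one energy identity}
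\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of G.~Chen's theorem that a symplectic cobordism between
surface bundles induces a map on periodic Floer homology (PFH) satisfying the
holomorphic curve axiom. The holomorphic curves come from one integral identity
and compactness in $W^{1,1}$. We need no pointwise estimates for Seiberg--Witten
solutions on the cobordism, and no Gromov compactness. The equality of the
Seiberg--Witten and ECH indices follows by gluing two copies of the cobordism
into a closed manifold.
\end{abstract}

\section{Introduction}
Let $Y$ be the mapping torus of an area-preserving diffeomorphism of a closed
surface. Hutchings' periodic Floer homology \cite{H1} is generated by finite sets
of periodic orbits, and its differential counts holomorphic currents in
$\R\times Y$. Lee and Taubes \cite{LT} identify it with a version of
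Seiberg--Witten Floer cohomology. Following the work of Hutchings and Taubes on
embedded contact homology \cite{HT}, Chen \cite[Theorem~1]{Ch} transfers the
Seiberg--Witten cobordism maps to PFH. He proves that their nonzero coefficients
are accounted for by holomorphic currents of ECH index zero. This \emph{holomorphic
curve axiom} underlies the use of PFH spectral invariants in \cite{CPZ,EH}.

The proof in \cite{Ch} adapts four pieces of analysis from the contact case:
Taubes' pointwise estimates and convergence theory \cite{T1,Te4}; the index theorem
of Cristofaro-Gardiner \cite{CG}; a Gromov compactness theorem for $C^0$-convergent
almost complex structures \cite{HT}; and a subdivision argument along homotopies of
flat approximations. Y.-J.~Lee \cite{Le} has since proved a convergence theorem in
a more general setting. Our aim is to replace these four pieces by the following
observations.

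\begin{enumerate}
\item \emph{The energy suffices for convergence.} One identity bounds the
Yang--Mills--Higgs energy of a solution on every piece of unit length. The limiting
curvature is then the Jacobian of a $W^{1,1}$ map to the circle, so it is an integral
current. One more integration by parts shows that it is holomorphic. Derivatives of
$J$ enter only in error terms, so the flat approximation is removed in the same limit.
\item \emph{The index can be found by doubling.} After a deformation, each end has two
generators which are simple elliptic orbits with opposite rotation numbers. Two copies
of the cobordism can then be closed up by pieces on which the linearized operator is
invertible.
\item \emph{Changing $r$ to $r+1$ is a small perturbation.} Here $r$ is Taubes'
parameter. The same convergence theorem therefore shows that successive continuation
maps tend to the identity in the Novikov topology. Their infinite product converges,
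and it is the isomorphism with which the cobordism maps are defined.
\end{enumerate}

As in \cite{Ch}, we take as given the Lee--Taubes theorem on $\R\times Y$ and the
formal properties of monopole Floer theory \cite{KM}. We also quote standard facts
about integral currents and the planar vortex, a filling lemma from \cite{Go}, and an
algebraic theorem of Usher \cite{U}. Each is stated where it is used.

Several ideas below are borrowed. The energy identity is the one in
\cite[\S4.5]{KM}, arranged as in Taubes' work on symplectic manifolds (see \cite{Ko}).
The modified connection $\hat A$ and the vortex model are due to Taubes
\cite{T3,Te4}. Obtaining integral currents from an energy bound is the method of
Ginzburg--Landau theory \cite{JS,ABO}; the closest result of that kind is
\cite{PPS}. Integral currents replace Gromov compactness in \cite{DW}.
Lemma~\ref{trivial} imitates the invariance of local Floer homology \cite{Fl}, and
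Lemma~\ref{model} is a localization argument of the type in \cite{T3,KM2}.

\section{Preliminaries}
\subsection{Surface fibrations and periodic orbits}
Let $\pi:Y\to\R/2\pi\Z$ be a fibration with closed connected oriented fiber $\Sigma$,
and write $dt$ for the pullback of the coordinate form. A closed $2$-form $\omega$
which is positive on the fibers is \emph{admissible}. It determines a vector field $R$
by $\iota_R\omega=0$ and $dt(R)=1$. The \emph{degree} of a periodic orbit of $R$ is its
intersection number with $\Sigma$. The form is \emph{$Q$-admissible} if all periodic
orbits of degree at most $Q$, including multiple covers, are nondegenerate.

Fix $\Gamma\in H_1(Y)$ with $d=\Gamma\cdot[\Sigma]>g(\Sigma)$. Only orbits of degree at
most $d$ matter, so we take $Q=d$. An \emph{orbit set} $\alpha=\{(\alpha_i,m_i)\}$ is a
finite set of embedded periodic orbits with positive multiplicities. It is a
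\emph{generator} if its class is $\Gamma$ and $m_i=1$ for each hyperbolic $\alpha_i$.
An almost complex structure $J$ on $\R\times Y$ is \emph{admissible} if it is
$\R$-invariant, sends $\partial_s$ to $R$, preserves $\ker dt\subset TY$, and is
compatible with $\Omega=ds\wedge dt+\omega$.

\subsection{Symplectic cobordisms and holomorphic currents}
A \emph{symplectic cobordism} from $(Y_+,\omega_+)$ to $(Y_-,\omega_-)$ is a compact
connected symplectic $4$-manifold $(X,\Omega)$ with $\partial X=Y_+\sqcup(-Y_-)$ and
$\Omega|_{Y_\pm}=\omega_\pm$. Its completion $\Xb$ has ends $\R_\pm\times Y_\pm$, where
$\Omega=ds\wedge dt+\omega_\pm$. A compatible $J$ on $\Xb$ is \emph{cobordism
admissible} if near the ends it equals admissible structures $J_\pm$.

Let $H_2(X,\alpha_+,\alpha_-)$ be the set of classes of $2$-chains with boundary
$\alpha_+-\alpha_-$. Such a class $Z$ has an image $\Gamma_X\in H_2(X,\partial X)$, an
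\emph{energy} $\Omega(Z)=\int_Z\Omega$, and an \emph{ECH index}
\[
I(Z)=c_\tau(Z)+Q_\tau(Z)+CZ_\tau(\alpha_+)-CZ_\tau(\alpha_-),\qquad
CZ_\tau(\alpha)=\sum_i\sum_{k=1}^{m_i}CZ_\tau(\alpha_i^k).
\]
Here $c_\tau$ and $Q_\tau$ are the relative Chern and self-intersection numbers
\cite{H1}. Adding a torsion class to $Z$ changes neither $\Omega(Z)$ nor $I(Z)$. On
$\R\times Y$ we measure energy with $\omega$.

A \emph{holomorphic current} is a locally finite sum of proper $J$-holomorphic curves
with positive integer weights. It goes \emph{from $\alpha_+$ to $\alpha_-$} if its
translates along the ends converge to $\R\times\alpha_\pm$. It then has finite energy;
see \cite[\S9]{H1} and \cite[\S1.1]{LT} for the usual description of its ends. A
\emph{broken} current is a finite chain of currents with matching orbit sets, one in
$\Xb$ and the others in $\R\times Y_\pm$. We recall one consequence of the index
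inequality (\cite{H1}, \cite[Proposition~7.15]{HT1}). For generic admissible $J$,
\begin{equation}\label{I0}
\text{a current of degree $d$ in $\R\times Y$ has $I\ge0$, with equality only for
$\R\times\alpha$.}
\end{equation}
Fibers are no exception, since each of them adds $2(d-g(\Sigma)+1)$ to $I$.

\subsection{Local coefficients}
Let $\cH(X)$ be the set of formal sums $\sF=\sum n_ZZ$, with $n_Z\in\Z_2$, over classes
between generators, such that only finitely many terms lie below any given energy.
Define $\cH(Y)$ in the same way. Write $\val\sF$ for the least energy of a term. These
groups are complete for the valuation $\val$, and concatenation defines composition.
Let $1\in\cH(Y)$ be the sum of the \emph{trivial classes} $[\R\times\alpha]$.

For generic $J$, the PFH differential $\partial\in\cH(Y)$ counts currents with $I=1$
modulo translation. The map $U\in\cH(Y)$ counts currents with $I=2$ through a base
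point. The operator $\sF\mapsto\partial_-\sF+\sF\partial_+$ makes $\cH(X)$ a complex,
and it preserves the decomposition into $\Gamma_X$-components. We write $\simeq$ for
equality modulo boundaries.

A complete local coefficient system $\Lambda_P$, or an $X$-morphism $\Lambda_X$
between two of them, assigns to each class an isomorphism of complete topological
$\Z_2$-modules, compatibly with concatenation. Over any set of classes which is finite
below each energy, these isomorphisms are required to be equicontinuous and to tend to
zero \cite{KM,Ch}. Formal sums can therefore be evaluated. Evaluating $\partial$ gives
the complex $CP_*$ with homology $HP_*(Y,\omega,\Gamma,\Lambda_P)$. Cycles of $\cH(X)$
give chain maps and boundaries give null-homotopic maps. So it suffices to work in
$\cH(X)$.

\begin{lemma}\label{closed}
A limit of boundaries in $\cH(X)$ is a boundary. In particular, an element whose
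$\Gamma_X$-components are all boundaries is a boundary.
\end{lemma}
\begin{proof}
The complex is free of finite rank over the Novikov ring of $(H_2(X),\Omega)$, and its
differential strictly raises energy. For such complexes \cite[Theorem~1.3]{U} gives a
constant $M$ such that each boundary $\sF$ has a primitive of valuation at least
$\val\sF-M$. Apply this to the successive differences of a convergent sequence of
boundaries, and add the primitives.
\end{proof}

\section{Statement of the main result}
\begin{thm}[Chen {\cite[Theorem~1]{Ch}}]\label{main}
Let $\omega_\pm$ be $Q$-admissible, and let $\Gamma_\pm\in H_1(Y_\pm)$ have degree
greater than the fiber genus and at most $Q$. Let $(X,\Omega)$ be a symplectic
cobordism from $(Y_+,\omega_+)$ to $(Y_-,\omega_-)$, and let $\Lambda_X$ be an
$X$-morphism between complete local coefficient systems $\Lambda_P^\pm$. The
Seiberg--Witten cobordism maps induce a homomorphism
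\[
HP_{sw}(X,\Omega,\Lambda_X):HP_*(Y_+,\omega_+,\Gamma_+,\Lambda_P^+)\to
HP_*(Y_-,\omega_-,\Gamma_-,\Lambda_P^-),
\]
which is the sum of components $HP_{sw}(X,\Omega,\Gamma_X,\Lambda_X)$ over the classes
$\Gamma_X$ with boundary $\Gamma_+-\Gamma_-$. It has the following properties.
\begin{enumerate}
\item \textup{(Composition rule)} If $X$ is glued from $X_+$ and $X_-$, and $\Lambda_X$
is the composite morphism, then
\[
\sum_{\Gamma_X|_{X_\pm}=\Gamma_{X_\pm}}HP_{sw}(X,\Gamma_X)
=HP_{sw}(X_-,\Gamma_{X_-})\circ HP_{sw}(X_+,\Gamma_{X_+}).
\]
\item \textup{(Invariance)} Two symplectic forms which agree near $\partial X$ give the
same map.
\item \textup{($U$-map)} $U_-\circ HP_{sw}=HP_{sw}\circ U_+$.
\item \textup{(Holomorphic curve axiom)} Let $J$ be cobordism admissible with $J_\pm$
generic. Then $HP_{sw}$ is induced by a chain map $CP_{sw}$ such that
$\langle CP_{sw}\alpha_+,\alpha_-\rangle=0$ unless there is a possibly broken
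$J$-holomorphic current from $\alpha_+$ to $\alpha_-$ with $I=0$.
\end{enumerate}
Moreover, a product cobordism induces the identity.
\end{thm}

\begin{remark}\label{shift}
In (2), the coefficient morphisms for the two forms are identified on the
Seiberg--Witten side, as in the proof in \cite{Ch}. Explicitly, the two canonical
$\mathrm{Spin}^c$ structures differ relative to $\partial X$ by a class in $H_2(X)$,
and relative classes are matched by translation by this class. It vanishes if the
forms are homotopic relative to $\partial X$ through nondegenerate forms.
\end{remark}

\begin{remark}
The ground ring is $\Z_2$, which is the standing convention of \cite{Ch}. No
monotonicity is assumed. Theorems 2 and 3 of \cite{Ch} concern a second definition of
the maps for certain Lefschetz fibrations, and we do not treat them here.
\end{remark}

Section~\ref{sw} recalls the gauge theory. Section~\ref{conv} proves the convergence
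theorem and Section~\ref{index} the index theorem. Theorem~\ref{main} is deduced in
Section~\ref{final}.

\section{Review of Seiberg--Witten theory}\label{sw}
\subsection{The equations}
Use the metric $\Omega(\cdot,J\cdot)$, so that $|\Omega|^2=2$. A $\mathrm{Spin}^c$
structure has $S_+=E\oplus EK^{-1}$, where $c_1(E)$ is dual to $\Gamma_X$. We write
$\psi=(u,\sigma)$ accordingly. A connection $A$ on $E$ gives the Dirac operator
$D_A\psi=\sqrt2(\db_Au+\db_A^*\sigma)$. Define the real self-dual form $q(\psi)$ by
$\langle q(\psi),\eta\rangle=\langle i\,\mathrm{cl}(\eta)\psi,\psi\rangle$. Then
$q(u,0)=|u|^2\Omega$ and
\begin{equation}\label{pot}
\tfrac14|\Omega-q(\psi)|^2=\tfrac12(1-|u|^2)^2+|\sigma|^2+|u|^2|\sigma|^2+\tfrac12|\sigma|^4 .
\end{equation}
Fix a connection $A_0$ which is pulled back from $Y_\pm$ on the ends. Put
\[
A=A_0-ia,\qquad \mu=iF_{A_0},\qquad F=iF_A=\mu+da .
\]
The equations are
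\begin{equation}\label{SW}
D_A\psi=0,\qquad d^+a=\tfrac r2\,(\Omega-q(\psi)).
\end{equation}
These are the equations of \cite{LT,Ch}; the auxiliary form $\wp$ used there is
$2\mu+iF_{A_{K^{-1}}}$. On $\R\times Y$ they are the downward gradient flow of
\[
\fa(a,\psi)=\frac1{2r}\int_Ya\wedge da-\int_Ya\wedge\omega+\int_Y\langle\psi,D_Y\psi\rangle,
\]
where $D_Y$ is the three-dimensional Dirac operator of $A$. Only the middle term
changes under gauge transformations. Since $\omega$ is not exact, there are no
reducible critical points.

For transversality one adds abstract perturbations \cite{KM}, which we include in
$\fa$ and take to vanish near the critical points. We choose them so small that they
change $\fa$ by at most $r^{-1}$, and change \eqref{SW} by at most
$r^{-1}(1+\|\psi\|)$ on each piece of bounded length. Throughout, $\|\cdot\|$ is the
$L^2$ norm.

\subsection{The Lee--Taubes theorem}
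Let $\mathbb T_{\ell,\theta}$ be the quotient of $\R\times\C$ by
$(t+2\pi\ell,z)\sim(t,e^{2\pi i\theta}z)$, with the standard area form and complex
structure on $\C$. Thus $\R\times\mathbb T_{\ell,\theta}$ is flat and K\"ahler.

\begin{theorem}[Lee--Taubes {\cite[\S\S2, 3, 6]{LT}}]\label{LT}
Let $\omega$ be $Q$-admissible, $J$ generic, and $n\ge1$. There is an admissible pair
$(\omega',J')$ within $1/n$ of $(\omega,J)$ in $C^0$, with $[\omega']=[\omega]$, which
has the same orbits of degree at most $d$, of the same types and rotation numbers.
Near an elliptic orbit of degree $\ell\le d$ and rotation number $\theta$, it is
isomorphic to $\mathbb T_{\ell,\theta}$. For this pair, any $A_0$, and all large $r$,
the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The critical points of $\fa$ are nondegenerate, and their gauge classes
$\fc_r(\alpha)$ correspond bijectively to the generators $\alpha$. Given a tubular
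neighborhood of $\alpha$, for large $r$ the component $u$ of $\fc_r(\alpha)$ has
$|u|>\frac12$ outside it, and winds $m_i$ times around a meridian of $\alpha_i$.
\item On $\R\times Y$, the Fredholm index in the class $Z$ is $I(Z)$.
\item For small generic abstract perturbations, the Seiberg--Witten differential and
$U$-map have the same coefficients as $\partial$ and $U$ in all classes of energy at
most $n$.
\end{enumerate}
\end{theorem}

The class $Z$ of a configuration is the relative Euler class of $u$, which makes sense
by (a). On $\Xb$ this identifies the homotopy classes of configurations, taken over
all $\mathrm{Spin}^c$ structures, with $H_2(X,\alpha_+,\alpha_-)$. Indeed both sets
are torsors over $H^2(X,\partial X)$. The clause about $U$ is the point-constrained
form of the correspondence; see \cite{Te5} and the account in \cite{CPPZ}. It is used
only for assertion (3) of Theorem~\ref{main}.

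We always choose $A_0$ flat near the orbits of degree at most $d$. We call
$P=(\omega',J',A_0)$ a \emph{flat triple}, and an \emph{$n$-th approximation} of
$(\omega,J)$.

\subsection{Cobordism maps on Seiberg--Witten cohomology}\label{data}
Let $P_n^\pm$ be flat triples which converge in $C^0$ to $(\omega_\pm,J_\pm)$, with
$[\omega_n^\pm]=[\omega_\pm]$. By Hodge theory, $\omega_n^\pm-\omega_\pm$ has a
primitive which tends to zero in $C^0$. Cutting off these primitives in the collars
gives symplectic forms $\Omega_n$ on $\Xb$. Choose compatible structures $J_n$
extending $J_n^\pm$, so that $(\Omega_n,J_n)\to(\Omega,J)$ in $C^0$. For each
$\Gamma_X$, extend $A_0$ over $X$. We consider \eqref{SW} for these data. We also allow
$r$ in \eqref{SW} to be replaced by a function $\rho:\Xb\to[r,r+1]$ which is constant
on each end.

The standard chain homotopies involve two further kinds of data: such a cobordism
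joined to a product one by a neck of any length, and interpolations between two sets
of data. In every case we cut $\Xb$ into \emph{blocks}. A block is either $X$ with
collars of bounded length, or a cylinder of bounded length at least $1$. The data are
translation invariant near the boundary of each block, and on all of it for all but at
most two blocks. For fixed $n$ and $\Gamma_X$, the geometry of the blocks ranges over
a $C^\infty$-compact set.

\medskip\noindent\textbf{Notation.} Constants $C$ are independent of $n$ and $r$,
while $C_n$ may depend on $n$. A statement holds \emph{eventually} if it holds for all
large $n$ and all $r$ sufficiently large in terms of $n$. Otherwise it fails along a
\emph{divergent sequence} $(n_k,r_k)$. This means that $n_k\to\infty$ and that $r_k$ is
as large as we wish in terms of $n_k$. In particular $C_{n_k}r_k^{-1/4}\to0$.
\medskip

We use the following from \cite[Chapters VII and VIII]{KM}. For fixed $\Gamma_X$, the
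count of index zero solutions is a chain map $CM(X,\Gamma_X)$. Its homotopy class is
unaffected by compactly supported changes of the metric and of the perturbation. Up to
homotopy, it commutes with $U$ and satisfies the composition rule for each $\Gamma_X$.
For translation invariant data it equals $1$. The finiteness of all these counts
requires only a bound for the analytic energy in terms of $\Omega(Z)$. For constant
$\rho$ this is the usual energy identity. For nonconstant $\rho$ it is
Corollary~\ref{bound} below, so the same statements hold eventually in that case.

\section{Convergence to holomorphic currents}\label{conv}
In this section $P_n^\pm$ are $n$-th approximations of $(\omega_\pm,J_\pm)$. However,
Lemma~\ref{energy}, Proposition~\ref{local} and Lemma~\ref{rest} use only the $C^0$
convergence of the data, and allow the limiting forms to be degenerate.

\begin{theorem}\label{converge}
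Fix $\Gamma_X$ and $L$. Along a divergent sequence, suppose given solutions from
$\fc(\alpha_+)$ to $\fc(\alpha_-)$ whose classes $Z_k$ satisfy $\Omega(Z_k)\le L$. On a
subsequence $Z_k$ is constant, and it equals, modulo torsion, the class of a broken
$J$-holomorphic current from $\alpha_+$ to $\alpha_-$.
\end{theorem}

\subsection{Energy bound}
We drop the subscript $n$ from the data. Let $\nabla$ be the connection induced by $A$
on each summand of $S_+$, and set
\[
e=|\nabla u|^2+|\nabla\sigma|^2+\frac1{2r}|da|^2+\frac r4|\Omega-q(\psi)|^2 .
\]
Let $\hat\omega$ be $\Omega$ on $X$, and $\Omega-ds\wedge dt$ on ends, necks and product
cobordisms. For a block $W$ with upper and lower boundaries $\partial_\pm W$, define
\[
\cE(W)=\fa(\partial_-W)-\fa(\partial_+W)+\int_W\mu\wedge\hat\omega,\qquad
c_W=\int_WF\wedge(\Omega-\hat\omega).
\]
Each value of $\fa$ is computed with the local data, including the local value of
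$\rho$. The quantity $\cE$ is additive. The number $c_W$ is topological: a cylinder
contributes $4\pi^2d$ times its length. On a cylinder with translation invariant data,
the gradient flow equation gives
\begin{equation}\label{kin}
\cE(W)\ge\cK(W):=\int_W\Big(|\nabla_su|^2+\frac1{2r}|\iota_{\partial_s}da|^2\Big).
\end{equation}

\begin{lemma}\label{energy}
Every solution satisfies, on every block,
\[
\Big|\int_We-\cE(W)-c_W\Big|\le C_n\,r^{-1/4}\Big(1+\int_We\Big).
\]
\end{lemma}
\begin{proof}
Put $M=1+\int_We$. By \eqref{pot}, $\|\sigma\|^2+\|\Omega-q\|^2\le CM/r$ and
$\|\psi\|^2+\|\nabla\psi\|^2\le CM$. The $\mathrm{Spin}^c$ connection is
$\nabla+\tau$, where $\tau$ is an off-diagonal tensor independent of $A$. The
Weitzenb\"ock formula, and expansion of the square, give
\begin{align*}
\|D_A\psi\|^2&=\int_W\big(|\nabla\psi+\tau\psi|^2+\langle\mathcal R\psi,\psi\rangle
-\langle q,F\rangle\big)+\Big[\int\langle\psi,D_Y\psi\rangle\Big]_{\partial_-W}^{\partial_+W},\\
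\tfrac1r\|d^+a-\tfrac r2(\Omega-q)\|^2&=\int_W\big(\tfrac1{2r}|da|^2+\tfrac r4|\Omega-q|^2
-\langle da,\Omega-q\rangle\big)+\tfrac1{2r}\int_Wda\wedge da .
\end{align*}
Here $\mathcal R$ is a curvature term independent of $A$. Both left sides are at most
$CM/r$, because $|\rho-r|\le1$ and the abstract perturbations are small. By Stokes'
theorem, the sum of the right sides is
\begin{equation}\label{sum}
\int_We-\cE_0(W)-c_W+\int_W\big(\langle\mu,\Omega-q\rangle
+2\,\mathrm{Re}\langle\nabla\psi,\tau\psi\rangle+B(\psi)\big),
\end{equation}
where $B(\psi)=|\tau\psi|^2+\langle\mathcal R\psi,\psi\rangle$, and $\cE_0$ is $\cE$
computed with $\rho\equiv r$ and no abstract perturbation.

We estimate the last integral. The term with $\mu$ is at most $C_nr^{-1/2}M$. The
canonical spinor $(1,0)$ is harmonic and has unit length, so the pointwise
Weitzenb\"ock formula gives $B(1,0)=0$. Hence $|B(\psi)|\le C_n|\sigma||\psi|$. In the
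cross term, integrate by parts to move the derivative off $\sigma$. This bounds it by
\[
C_n\|\sigma\|(\|\nabla u\|+\|u\|)+C_n\int_{\partial W}|\sigma||u|\le C_nr^{-1/4}M,
\]
where we used $\int_{\partial W}|\sigma|^2\le C_n\|\sigma\|(\|\sigma\|+\|\nabla\sigma\|)$.

It remains to compare $\cE_0$ with $\cE$. On a closed $3$-manifold, Hodge theory gives
\begin{equation}\label{cs}
\Big|\int_Ya\wedge da\Big|\le C\int_Y|da|^2 .
\end{equation}
Apply this on a slice near $\partial_\pm W$ where the right side is at most its
average, and move to $\partial_\pm W$ by Stokes' theorem. We get
$|\int_{\partial_\pm W}a\wedge da|\le C_nrM$. As $|\rho^{-1}-r^{-1}|\le r^{-2}$, it
follows that $|\cE-\cE_0|\le C_nM/r$.
\end{proof}

Fix a smooth nondecreasing function $p$ which vanishes near $0$ and equals $1$ on
$[\frac14,\infty)$. Evaluating $p$ and $p'$ at $|u|^2$, put
\begin{equation}\label{Phi}
\zeta=p\,\mathrm{Im}(u^{-1}\nabla u),\qquad \hat A=A-i\zeta,\qquad
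\Phi=iF_{\hat A}=F+d\zeta=(1-p)F+p'\,i\nabla u\wedge\overline{\nabla u}.
\end{equation}
The form $\Phi$ is supported in $V=\{|u|\le\frac12\}$, where $e\ge r/4$. Therefore
\begin{equation}\label{L1}
\mathrm{vol}(V\cap W)\le\frac4r\int_We,\qquad |\zeta|\le C|\nabla u|,\qquad
|\Phi|\le(C+C_nr^{-1})\,e .
\end{equation}
Call a closed $2$-form $\eta$ on $\Xb$ a \emph{test form} if on the ends it is pulled
back from $Y_\pm$ and vanishes near the orbits of degree at most $d_\pm$. Every class
in $H^2(X;\R)$ has such a representative. Since $\Phi/2\pi$ is the pullback by $u$ of a
Thom form, eventually
\begin{equation}\label{flux}
\int_{\Xb}\Phi\wedge\eta=2\pi\int_Z\eta .
\end{equation}

\begin{corollary}\label{bound}
Fix $\Gamma_X$ and $L$. Eventually, every solution with $\Omega(Z)\le L$, broken or
not, satisfies $\int_We\le C$ on each block and $\sum_W|\cE(W)|\le C$.
\end{corollary}
\begin{proof}
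A stationary solution has $\cE=0$. So Lemma~\ref{energy} bounds $\int_{Y_\pm}e$ for the
two limits, and \eqref{cs} bounds their terms $r^{-1}\int a\wedge da$. Their Dirac
terms vanish. Hence
\[
\sum_W\cE(W)=\int_{\Xb}F\wedge\hat\omega+O(1)=\int_{\Xb}\Phi\wedge\hat\omega+O(1)
=2\pi\,\Omega(Z)+O(1).
\]
The second equality is Stokes' theorem together with \eqref{L1} on $Y_\pm$. For the
third, write $\hat\omega$ as a fixed test form plus $d\lambda$, with $\lambda$ uniformly
bounded on $Y_\pm$, and use \eqref{flux} and \eqref{L1}. Now $\cE(W)\ge0$ for all but
two blocks by \eqref{kin}, and $\cE(W)\ge-C$ for those two by Lemma~\ref{energy}. This
bounds $\sum|\cE(W)|$, and the lemma then bounds $\int_We$.
\end{proof}

\subsection{Local convergence}
We quote two facts from geometric measure theory.
\begin{enumerate}[label=\textbf{G.\arabic*}]
\item\label{G1} Let $v$ be a $W^{1,1}$ map from a ball to $S^1$. If
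$\frac1{2\pi}d\,\mathrm{Im}(\bar v\,dv)$ has finite mass, then it is an integer
rectifiable cycle of codimension two. Indeed, it is the boundary of almost every level
set of $v$ \cite{ABO}, so the boundary rectifiability theorem \cite[4.2.16]{Fe} applies.
\item\label{G2} Let $J$ be compatible with a symplectic form. An integer rectifiable
$2$-cycle whose tangent planes are almost everywhere positively oriented complex lines
is a $J$-holomorphic current \cite{RT}.
\end{enumerate}

\begin{prop}\label{local}
Along a divergent sequence, suppose given solutions on a compact piece $W$ with
$\int_We\le C$. After gauge transformations and passage to a subsequence, $\hat A_k$
converges in $L^1$. The limit has a parallel unit section of class $W^{1,1}$, and in
the interior of $W$ the forms $\Phi_k/2\pi$ converge to a $J$-holomorphic current. If
$W$ is a cylinder, $J$ is admissible on it, and $\cK(W)\to0$, then this current is the
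restriction of $\R\times\beta$ for an orbit set $\beta$ of degree $d$.
\end{prop}
\begin{proof}
\textbf{Step 1: the limit is integral.} By \eqref{L1}, the curvatures $\Phi_k$ are
bounded in $L^1$. On a closed manifold with Green operator $G$, the operator $d^*G$ has
order $-1$ and so is compact on $L^1$. Apply this on the double of $W$. It shows that
$\hat A_k$ lies in a compact subset of $L^1$ up to a closed form. A gauge transformation
moves the closed form into a bounded subset of a finite-dimensional space. So we may
assume that $\hat A_k\to\hat A_\infty$ in $L^1$.

Let $v_k=u_k/\max(|u_k|,\frac12)$. Then $|v_k|\le1$, and off $V_k$ the section $v_k$ has
unit length and is $\hat A_k$-parallel. Thus
\[
\int_W|\nabla_{\hat A_k}v_k|\le C\int_{V_k}|\nabla u_k|\le Cr_k^{-1/2}.
\]
So $v_k$ is bounded in $W^{1,1}$, and a subsequence converges almost everywhere to a
unit section $v$. By dominated convergence, $dv+\hat A_\infty v=0$ in any local
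trivialization. Hence $v\in W^{1,1}$, and $\Phi_k$ converges to
$d\,\mathrm{Im}(\bar v\,dv)$. By \ref{G1}, this limit is $2\pi\cC$ for an integer
rectifiable cycle $\cC$.

\textbf{Step 2: the limit is holomorphic.} Omit $k$, and let $\varepsilon$ denote any
term which tends to zero in $L^2$. The equations read
\[
\db_Au+\db_A^*\sigma=\varepsilon,\qquad F_A^{0,2}=r\bar u\sigma+\sqrt r\,\varepsilon,
\qquad\langle F,\Omega\rangle=r(1-|u|^2+|\sigma|^2)+\sqrt r\,\varepsilon .
\]
Pair the first with $\chi\db_Au$, where $\chi\ge0$ has compact support in the interior,
and integrate by parts. We have $\db_A^2u=F_A^{0,2}u+N(\partial_Au)$, where $N$ is a
multiple of the Nijenhuis tensor. Hence
\[
\int\chi\big(|\db_Au|^2+r|u|^2|\sigma|^2\big)\le
C_n\|\sigma\|\|\nabla u\|+C\|\varepsilon\|\big(\|\nabla u\|+\sqrt r\,\|\bar u\sigma\|\big)
\longrightarrow0 .
\]
Insert this in \eqref{Phi}, recalling that $\mathrm{vol}(V)\le C/r$. We find that
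$\Phi^{0,2}\to0$ in $L^1_{\rm loc}$. So does the negative part of
\[
\langle\Phi,\Omega\rangle=(1-p)\big(r(1-|u|^2+|\sigma|^2)+\sqrt r\,\varepsilon\big)
+p'\big(|\partial_Au|^2-|\db_Au|^2\big).
\]
The data converge in $C^0$ and $\Phi$ is bounded in $L^1$. Therefore $\cC$ has type
$(1,1)$ for $J$, and $\Omega$ is nonnegative on it. Its tangent planes are thus
positively oriented complex lines, and \ref{G2} applies.

\textbf{Step 3: the stationary case.} By \eqref{Phi} and the Cauchy--Schwarz
inequality, $\int_W|\iota_{\partial_s}\Phi|\le C\,\cK(W)^{1/2}+o(1)$. If this tends to
zero, the tangent planes of $\cC$ contain $\partial_s$, and hence also $R$. So $\cC$ is
a cylinder over an orbit set. Its degree is $\langle c_1(E),\Sigma\rangle=d$.
\end{proof}

\subsection{Proof of the convergence theorem}
To control long cylinders, we regard a solution as a path in a metric space. Consider
the $L^1$ connections on $E$ over $[0,1]\times Y$, modulo differentials of $W^{1,1}$
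functions. This is an affine Banach space. The lattice $H^1(Y;2\pi i\Z)$ acts on it
discretely by translations. A solution gives a continuous path
\[
x(s)=\big[\hat A|_{[s,s+1]\times Y}\big],
\]
which extends to $s=\pm\infty$. For a closed $2$-form $\eta$ on $Y$, define a continuous
affine function by
\[
h_\eta[A'-ib]=\int_{[0,1]\times Y}ds\wedge b\wedge\eta,
\]
where $A'$ is a fixed connection on $Y$. Let $\chi$ rise linearly from $0$ to $1$ on
$[s,s+1]$, and fall linearly back to $0$ on a later interval $[s',s'+1]$. Stokes'
theorem gives
\begin{equation}\label{hol}
\int\chi\,\Phi\wedge\eta=h_\eta(x(s'))-h_\eta(x(s)).
\end{equation}

A \emph{rest point over $\beta$} is the class of a connection which has a parallel unit
$W^{1,1}$ section and whose curvature current is $2\pi(\R\times\beta)$. Here $\beta$ is
an orbit set of degree $d$. Let $\cS$ be the set of all rest points.

\begin{lemma}\label{rest}
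\textup{(a)} The rest points over a given $\beta$ form at most one lattice orbit.

\textup{(b)} Given $C$ and $\delta>0$, there is $\epsilon>0$ such that eventually the
following holds. If $\int e\le C$ and $\cK\le\epsilon$ on $[s-1,s+2]\times Y$, then
$\dist(x(s),\cS)<\delta$.
\end{lemma}
\begin{proof}
Two such connections differ by a closed form $w^{-1}dw$, where $w$ is the ratio of
their parallel sections. Locally $w$ is a constant times the exponential of a primitive
of this form. So its periods lie in $2\pi i\Z$, which proves (a). Part (b) follows from
Proposition~\ref{local} by contradiction.
\end{proof}

For the stationary solution $\fc(\alpha)$, the nearby rest point lies over $\alpha$.
Indeed, by Theorem~\ref{LT}(a), its form $\Phi$ is supported near $\alpha$ and has flux
$2\pi m_i$ through a meridian disc of $\alpha_i$.

\begin{proof}[Proof of Theorem~\ref{converge}]
There are finitely many orbit sets of degree $d_\pm$. So on each end, distinct rest
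points are more than $3\delta$ apart for some $\delta>0$. Take $\epsilon$ from
Lemma~\ref{rest}. By Corollary~\ref{bound} and \eqref{kin}, $\cK$ defines measures of
bounded total mass on the ends. Hence only boundedly many integers $j$ have
$\cK([j-1,j+3]\times Y_\pm)>\epsilon$.

Pass to a subsequence on which these integers stay within bounded distance of finitely
many centers $s_k^j$, whose mutual distances tend to infinity. We count $X$ itself as
the center $s_k^0=0$. By Proposition~\ref{local} and a diagonal argument, the translates
of $\Phi_k/2\pi$ by $s_k^j$ converge to holomorphic currents $\cC^j$. Here $\cC^0$ lies
in $\Xb$ and the others lie in $\R\times Y_\pm$. We may assume that the translates of
the measures $\cK$ converge too, and their limits are finite.

For large $S$, remove the $S$-neighborhoods of the centers, and call the remaining
intervals \emph{gaps}. On a gap, $x_k$ stays within $\delta$ of $\cS$. By continuity it
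stays within $\delta$ of a single rest point. On a subsequence, the orbit set under
this point is independent of $k$. For the two unbounded gaps it is $\alpha_\pm$.

Now let $k\to\infty$ and then $S\to\infty$. Because the limiting measures are finite,
$\cK$ tends to zero near the endpoints of each gap. By Lemma~\ref{rest}, the distance
from $x_k$ to the rest point of the gap tends to zero at both endpoints. This has two
consequences. First, each $\cC^j$ is asymptotic to the orbit sets of its two adjacent
gaps. So the $\cC^j$ form a broken current $\cC$ from $\alpha_+$ to $\alpha_-$. Second,
by \eqref{hol}, the contribution of each gap to \eqref{flux} tends to zero. Therefore
$\int_{Z_k}\eta\to\int_{\cC}\eta$ for every test form $\eta$.

Since $Z_k-[\cC]\in H_2(X)$ is an integral class, it is torsion for large $k$. The
torsion subgroup is finite, so $Z_k$ is constant on a subsequence.
\end{proof}

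\section{ECH index and Seiberg--Witten index}\label{index}
Let $\ind(Z)$ be the Fredholm index of the linearization $\fD$ of \eqref{SW}, with
gauge fixing, at a configuration in the class $Z$. It is defined on any almost complex
cobordism with the given ends, and it is additive under gluing.

\begin{theorem}\label{ind}
Use $n$-th approximations on the ends. Eventually, $\ind(Z)=I(Z)$ for every class $Z$
between generators.
\end{theorem}

\subsection{The trivial class}
In this subsection $(\omega,J)$ is an admissible pair which may have degenerate orbits.
Let $\alpha$ be a generator whose orbits are nondegenerate, together with their covers
of degree at most $d$. Let $N$ be a closed tubular neighborhood of $\alpha$ containing
no other orbit of degree at most $d$. Call a flat triple \emph{adapted} if its form is
cohomologous to $\omega$, and its orbits of degree at most $d$ in $N$ are those of
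$\alpha$, with the same rotation numbers.

\begin{lemma}\label{trivial}
Let $P_n$ and $P_n'$ be adapted triples converging to $(\omega,J)$ in $C^0$.
Eventually, the class $[\R\times\alpha]$ has coefficient $1$ in the continuation map
from $P_n$ to $P_n'$. If the triples are $n$-th approximations of $(\omega,J)$, the
values of $\rho$ at the two ends may also differ by one.
\end{lemma}
\begin{proof}
Let $g$ be the continuation map and $g'$ the one in the opposite direction. Then
$g'g=1+\partial H+H\partial$, where $\partial$ is the Seiberg--Witten differential and
$H$ is the standard homotopy. Consider the coefficient of $[\R\times\alpha]$ in this
identity. Each contribution to $g'g$, $\partial H$ or $H\partial$ is a once-broken
solution from $\fc(\alpha)$ to itself with trivial total class. We claim that
eventually it breaks at $\fc(\alpha)$, and that both pieces have trivial class. The
lemma follows, because $\partial$ has no term in a trivial class.

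Take such broken solutions along a divergent sequence. For each, $\sum_W\cE(W)=0$.
Indeed, the values of $\fa$ telescope, and $\mu$ and $\hat\omega$ differ from forms on
$Y$ by differentials of compactly supported forms. As in Corollary~\ref{bound},
$\int_We$ is bounded on every block.

We next extend \eqref{kin}, up to $o(1)$, to the blocks where the data vary. On a fiber
$\Sigma$ we have $\int_\Sigma i\nabla u\wedge\overline{\nabla u}=\int_\Sigma|u|^2F$.
This gives Bogomolny's inequality
\[
\int_\Sigma\Big(|\nabla^\Sigma u|^2+\frac1{2r}\big|da|_\Sigma\big|^2+\frac r2(1-|u|^2)^2\Big)
\ge\int_\Sigma\big(|u|^2F+(1-|u|^2)\,da\big)=2\pi d-\int_\Sigma(1-|u|^2)\mu .
\]
Integrate over $s$ and $t$. Replacing the metric by its $C^0$ limit changes $\int_We$
by $o(1)$, so $\int_We\ge\cK(W)+c_W-o(1)$. Lemma~\ref{energy} now gives
$\cE(W)\ge\cK(W)-o(1)$. Summing over the blocks, the total of $\cK$ tends to zero.

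By Lemma~\ref{rest}, $\dist(x_k(s),\cS)\to0$ uniformly along the concatenated path.
Orbit sets of degree $d$ which are close to $\alpha$ as currents lie in $N$, since they
consist of integral curves of bounded length. So the rest points over $\alpha$ are
isolated in $\cS$. The path starts near one of them, and hence its distance from that
point tends to zero uniformly.

Let $\fc(\beta_k)$ be the intermediate solution. Its form $\Phi/2\pi$ converges to
$\alpha$. This form is also close to $\beta_k$, because $r_k$ is large in terms of $n_k$.
So $\beta_k$ lies in $N$ for large $k$, and therefore equals $\alpha$. Finally, by
\eqref{flux} and \eqref{hol}, the class of each piece pairs to $o(1)$ with every closed
form on $Y$ vanishing on $N$. As $H_2(Y)$ is torsion free, both classes are trivial
for large $k$.
\end{proof}

\subsection{A simple elliptic orbit}
The rotationally symmetric degree one vortex on $\C$ solves $\db_Au=0$ and
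$*F=r(1-|u|^2)$. We use the following standard facts \cite{JT,T3}. Away from the origin,
the vortex is gauge equivalent to the trivial solution up to $O(e^{-c\sqrt r|z|})$. Its
linearized operator $\Theta$ is surjective. The kernel of $\Theta$ is the complex line
generated by translations, and the nonzero spectrum of $\Theta^*\Theta$ lies in
$[cr,\infty)$.

The vortex pulls back to a solution of \eqref{SW} on $\R\times\mathbb T_{d,\theta}$,
with $\sigma=0$ and $\mu=0$. Let $W$ be an almost Hermitian $4$-manifold with
cylindrical ends. Suppose that it contains the tube
$\{|z|<\delta\}\subset\R\times\mathbb T_{d,\theta}$, translation invariant in the ends.
The \emph{model configuration} on $W$ is the vortex on $|z|\le\delta/4$, cut off to
the trivial connection and $\psi=(1,0)$ outside $|z|<\delta/2$. In defining $\fD$, we
write a variation of $a$ as $\sqrt r\,b$ and divide the curvature equation by $\sqrt r$.

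\begin{lemma}\label{model}
Suppose that $\theta\notin\Z$. At the model configuration, for large $r$, we have
$\|\xi\|\le C\|\fD\xi\|$ for all $\xi$, and likewise for $\fD^*$.
\end{lemma}
\begin{proof}
On $\R\times\mathbb T_{d,\theta}$, with the usual normalization of the components, both
$\fD^*\fD$ and $\fD\fD^*$ take the form
$-\partial_s^2-\partial_t^2+(\Theta^*\Theta\oplus\Theta\Theta^*)$. On the orthogonal
complement of $\ker\Theta$ this is at least $cr$. On $\ker\Theta$ the holonomy in the
$t$ direction is $e^{\pm2\pi i\theta}\neq1$, so $-\partial_t^2\ge c$ there. This proves
the estimate for the exact vortex. Where $\psi=(1,0)$, both operators equal
$\nabla^*\nabla+cr+O(\sqrt r)$.

Let $\chi_1$ be supported in the tube and equal to $1$ on $|z|\le3\delta/4$. Let
$\chi_2$ vanish on $|z|\le\delta/2$ and equal $1$ outside $|z|<3\delta/4$. The two local
estimates give
\[
\|\chi_1\xi\|\le C(\|\fD\xi\|+\|\chi_2\xi\|)+o(1)\|\xi\|,\qquad
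\sqrt r\,\|\chi_2\xi\|\le C(\|\fD\xi\|+\|\xi\|).
\]
Together they prove the lemma for $\fD$, and the same argument applies to $\fD^*$.
\end{proof}

\begin{lemma}\label{ift}
Let a flat triple have an embedded elliptic orbit $\gamma$ in the class $\Gamma$. For
large $r$, a path with invertible Hessians and trivial relative Euler class joins
$\fc_r(\gamma)$ to the model configuration on $Y$.
\end{lemma}
\begin{proof}
Choose the tube so thin that $\mu=0$ on it. Off the tube, change $\psi$ by $O(r^{-1})$
so that $q(\psi)|_Y=\omega+\mu/r$. This form is closed, and its differential is a
multiple of $\mathrm{Im}\langle\psi,D_Y\psi\rangle$. So $D_Y\psi$ is orthogonal to
$i\psi$, and a unique change of $A$, of size $O(r^{-1})$ in $C^1$, restores the Dirac
equation. The normalized equations now hold up to $O(r^{-3/2})$.

Let $\mathfrak L$ be the Hessian with gauge fixing, and set
$\|\xi\|_H^2=\|\nabla\xi\|^2+r\|\xi\|^2$. The correction just made changes $\mathfrak L$
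by $O(r^{-1/2})$. Lemma~\ref{model} on $\R\times Y$ therefore gives
$\|\xi\|\le C\|\mathfrak L\xi\|$ throughout the correction. Since $|F|\le Cr$, the
Weitzenb\"ock formula and the Sobolev inequality give
\[
\|\xi\|_H\le C\sqrt r\,\|\mathfrak L\xi\|,\qquad
\|\xi\|_{L^4}\le\|\xi\|^{1/4}\|\xi\|_{L^6}^{3/4}\le Cr^{-1/8}\|\xi\|_H .
\]
The equation for an exact solution is
$\mathfrak L\xi+\sqrt r\,\xi*\xi=O(r^{-3/2})$, where $*$ is a pointwise bilinear map.
After applying $\mathfrak L^{-1}$, the error has norm $O(r^{-1})$ in $H$ and the
quadratic term has constant $O(r^{3/4})$. The contraction principle gives a solution
with $\|\xi\|_H\le Cr^{-1}$. Along the segment to this solution, the Hessian changes by
$O(r^{-3/4})$ as an operator $H\to L^2$. It therefore stays invertible.

By Theorem~\ref{LT}(a), the solution is $\fc_r(\beta)$ for some $\beta$. Off a fixed
small neighborhood of $\beta\cup\gamma$, the phase of its component $u$ relative to the
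model is a map to $S^1$. The derivative of this map is small in $L^2$, so the map is
null-homotopic. Hence $\beta=\gamma$, and the path has trivial class.
\end{proof}

\subsection{Proof of the index theorem}
\begin{proof}[Proof of Theorem~\ref{ind}]
Two classes with the same $\Gamma_X$ differ by classes in $Y_\pm$. By
Theorem~\ref{LT}(b), the difference $\ind(Z)-I(Z)$ thus depends only on $\Gamma_X$ and
the data.

\textbf{Step 1: changing the ends.} Consider one end $(Y,\omega,J)$, and fix a generator
$\alpha$ and a neighborhood $N$ as above. Call two adapted triples \emph{equivalent} if
$\ind=I$ on the product cobordism between them for all large $r$. By additivity this
is an equivalence relation.

Let $\mathcal W$ be the connected space of admissible pairs
$(\omega+df\wedge dt,\tilde J)$, where $f$ vanishes on $N$. Every point of $\mathcal W$
is a $C^0$ limit of adapted triples: perturb it generically within $\mathcal W$ and
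apply Theorem~\ref{LT}. A trivial class has $I=0$, and it has $\ind=0$ if it occurs in
a continuation map. So Lemma~\ref{trivial}, applied by contradiction, gives each point
of $\mathcal W$ a $C^0$ neighborhood in which all adapted triples are equivalent. The
resulting equivalence class is a locally constant function on $\mathcal W$, and hence
is constant.

Since $d>0$, the class $\Gamma$ is represented by a knot positively transverse to the
fibers. Take two disjoint such knots $\gamma_1,\gamma_2$ which miss $\alpha$, and choose
$N$ to miss them. Prescribing the $2$-jet of $f$ along them makes them elliptic orbits
with irrational rotation numbers $\theta$ and $-\theta$. Consequently, for large $n$ the
$n$-th approximation of $(\omega,J)$ is equivalent to a fixed flat triple which has
$\gamma_1$ and $\gamma_2$ as generators. By gluing product cobordisms to $X$, we may
assume that both ends are of this kind, with orbits $\gamma_1^\pm,\gamma_2^\pm$. By
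Lemma~\ref{ift}, indices can then be computed with the model configurations as limits.

\textbf{Step 2: doubling.} The map $(s,t,z)\mapsto(1-s,-t,z)$ is a holomorphic isometry
from $\R\times\mathbb T_{d,\theta}$ to $\R\times\mathbb T_{d,-\theta}$. Take two copies
of $(-\infty,0]\times Y_+$. Attach the tube $[0,1]\times\{|z|<\delta\}$ to the first
along $\gamma_1^+$, and use this map to attach it to the second along $\gamma_2^+$. The
result is almost complex and has compact boundary. Every closed connected oriented
$3$-manifold with an oriented plane field bounds an almost complex $4$-manifold
\cite[Lemma~4.4]{Go}. So we can cap off the boundary. We obtain a manifold $W_+$ to
which Lemma~\ref{model} applies, and its model configuration has index zero. Construct
$W_-$ from $Y_-$ in the same way.

For $j=1,2$ choose $Z_j\in H_2(X,\gamma_j^+,\gamma_j^-)$ with image $\Gamma_X$. In the
closed almost complex manifold $M=W_+\cup(X\sqcup X)\cup W_-$, these two classes and
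the cores of the two tubes form a class $S$. Additivity and the Atiyah--Singer formula
give
\[
\ind(Z_1)+\ind(Z_2)=\langle c_1(TM),S\rangle+S\cdot S .
\]
Use trivializations $\tau$ which extend along the tubes. The right side is then
$\sum_j(c_\tau(Z_j)+Q_\tau(Z_j))$. In these trivializations $\gamma_1^\pm$ and
$\gamma_2^\pm$ have opposite rotation numbers, and hence opposite Conley--Zehnder
indices. So the right side equals $I(Z_1)+I(Z_2)$. The two differences
$\ind(Z_j)-I(Z_j)$ are equal and their sum is zero, so both vanish.
\end{proof}

\section{Cobordism maps on periodic Floer homology}\label{final}
\subsection{Canonical isomorphism}
Fix $n$-th approximations $P_n$ of $(Y,\omega,J)$. For large integers $r$, let $C_{n,r}$
be the Seiberg--Witten complex of $P_n$, written on the generators of PFH. Consider the
continuation maps
\[
g_{n,r}:C_{n,r+1}\to C_{n,r},\qquad h_{n,r}:C_{n+1,r}\to C_{n,r},
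\]
as elements of $\cH(Y)$. Eventually they commute with each other up to homotopy.

\begin{lemma}\label{cauchy}
For every $L$, eventually $\val(g_{n,r}-1)>L$ and $\val(h_{n,r}-1)>L$.
\end{lemma}
\begin{proof}
Apply Theorems~\ref{converge} and~\ref{ind} to the product cobordism. Eventually, every
class of energy at most $L$ which occurs in either map contains a broken
$J$-holomorphic current with $I=0$. By \eqref{I0} this class is trivial. By
Lemma~\ref{trivial}, each trivial class has coefficient $1$.
\end{proof}

We can thus choose increasing sequences $r_n$ and $0<L_n\to\infty$, for large $n$, such
that both valuations exceed $L_n$ whenever $r\ge r_n$. In this range the maps are
invertible, by the geometric series. Let $G_n^{r,r'}:C_{n,r'}\to C_{n,r}$ be the
composite of the maps $g_{n,\cdot}$ or of their inverses. The infinite product
\[
T_{n,r}=G_n^{r,r_{n+1}}\,h_{n,r_{n+1}}\,G_{n+1}^{r_{n+1},r_{n+2}}\,h_{n+1,r_{n+2}}\cdots
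\]
converges, and $\val(T_{n,r}-1)>L_n$. By Theorem~\ref{LT}(c), it is a chain isomorphism
from the PFH complex to $C_{n,r}$. It is the limit of the Lee--Taubes bijections
followed by continuation maps, which is also how the isomorphism is defined in
\cite[\S5.2]{Ch}. Eventually
\begin{equation}\label{compat}
T_{n,r}=g_{n,r}T_{n,r+1},\qquad T_{n,r}\simeq h_{n,r}T_{n+1,r}.
\end{equation}

Let $U_{n,r}$ be the Seiberg--Witten $U$-map. By \eqref{compat}, the homotopy class of
$T_{n,r}^{-1}U_{n,r}T_{n,r}$ is eventually constant. These cycles converge to $U$ by
Theorem~\ref{LT}(c). Lemma~\ref{closed} then gives, eventually,
\begin{equation}\label{Umap}
T_{n,r}^{-1}U_{n,r}T_{n,r}\simeq U .
\end{equation}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}
Fix $\Gamma_X$. Eventually, $CM_{n,r}(X,\Gamma_X)$ commutes with the continuation maps up
to homotopy. By \eqref{compat}, the homotopy class of
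\begin{equation}\label{def}
(T^-_{n,r})^{-1}\,CM_{n,r}(X,\Gamma_X)\,T^+_{n,r}\in\cH(X)
\end{equation}
is eventually constant. This class does not depend on the restriction of $J$ to the
interior of $X$. It defines $HP_{sw}(X,\Omega,\Gamma_X,\Lambda_X)$.

\textbf{Holomorphic curve axiom.} Take a divergent sequence. By Theorem~\ref{converge},
for each $L$ the terms of $CM_{n_k,r_k}(X,\Gamma_X)$ of energy at most $L$ lie in a
fixed finite set for large $k$. The coefficients lie in $\Z_2$, so a subsequence
converges to an element $\sF_{\Gamma_X}\in\cH(X)$. By Theorems~\ref{converge}
and~\ref{ind}, each of its terms is, modulo torsion, the class of a broken
$J$-holomorphic current with $I=0$. As $T^\pm_{n_k,r_k}\to1$, the cycles \eqref{def}
also converge to $\sF_{\Gamma_X}$. By Lemma~\ref{closed}, $\sF_{\Gamma_X}$ is a cycle in
their homotopy class.

A broken current of energy at most $L$ has area at most $L$ in $X$. This bounds its
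pairing with any closed $2$-form supported in the interior of $X$. So only finitely
many $\Gamma_X$ carry such a current, and $\sF=\sum_{\Gamma_X}\sF_{\Gamma_X}$ lies in
$\cH(X)$. Evaluating $\sF$ with $\Lambda_X$ gives the chain map $CP_{sw}$ required in
(4). By Lemma~\ref{closed}, the class of $\sF$ is determined by the classes of its
components. It defines $HP_{sw}(X,\Omega,\Lambda_X)$.

\textbf{Composition rule and $U$-map.} By Lemma~\ref{closed}, both may be checked for one
$\Gamma_X$ at a time, with $n$ and $r$ large. There they follow from the corresponding
properties of $CM$, by \eqref{def} and \eqref{Umap}.

\textbf{Invariance.} Let $\sF^1,\sF^2$ be the cycles for $\Omega_1,\Omega_2$, with
classes matched as in Remark~\ref{shift}. For each $\mathrm{Spin}^c$ structure
$\mathfrak s$, the two systems \eqref{SW} differ only on a compact set. So
$\sF^1_{\mathfrak s}\simeq\sF^2_{\mathfrak s}$. On this component the two energies differ
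by a constant, so the condition $\val\sF^1_{\mathfrak s}\le\val\sF^2_{\mathfrak s}$ is the
same for both. Sum $\sF^1_{\mathfrak s}-\sF^2_{\mathfrak s}$ over the $\mathfrak s$
satisfying this condition. The sum lies in the complex $\cH(X)$ defined by $\Omega_1$,
and it is a boundary there by Lemma~\ref{closed}. Likewise, the sum over the remaining
$\mathfrak s$ is a boundary in the complex defined by $\Omega_2$. Both sums evaluate to
null-homotopic maps, which proves (2).

\textbf{Products.} Take the product cobordism with translation invariant $J$, allowing
different auxiliary choices on its two ends. By \eqref{I0}, the cycle $\sF$ contains
only trivial classes. By Lemma~\ref{trivial}, $\sF=1$. With the composition rule, this
shows that $HP_{sw}$ is independent of the approximations and of the other auxiliary
choices. It also shows that product cobordisms identify the groups for different
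generic $J_\pm$, compatibly with all the maps $HP_{sw}$.
\end{proof}

\end{document}
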